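\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\Zb{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\D{{\mathcal{D}}}
\def\F{{\mathcal{F}}}
\def\HH{{\mathcal{H}}}
\def\OO{{\mathcal{O}}}
\def\U{{\mathcal{U}}}
\def\W{{\mathcal{W}}}
\def\ep{\varepsilon}
\def\Ad{\operatorname{Ad}}
\def\spa{\operatorname{span}}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}

\begin{document}

\title[Endomorphisms of $\OO_n$]
{On Relative Commutants of Endomorphisms of the Cuntz Algebra which Preserve the Canonical UHF-Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\lambda_u$ be an endomorphism of $\OO_n$ with $\lambda_u(\F_n)\subseteq\F_n$.
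Hayashi, Hong and Szyma\'nski analyzed such endomorphisms when $\lambda_u(\F_n)'\cap\F_n$ is
finite dimensional. They found one on $\OO_2$ which agrees on $\F_2$ with no $\lambda_v$,
$v\in\F_2$. We remove the dimension hypothesis and determine, for every $n$, exactly which
relative commutants $\lambda_u(\F_n)'\cap\OO_n$ occur, and with which dynamics. We also give a
general criterion for the existence of $v$. It follows that counterexamples of every period
exist in every $\OO_n$. The period may be infinite, but not if $u$ is a linear
combination of words.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper concerns the endomorphisms $\lambda_u$ of $\OO_n$ which map the core
UHF-subalgebra $\F_n$ into itself, studied earlier in \cite{CRS} and \cite{HHS}. Our main
result describes all their relative commutants $\lambda_u(\F_n)'\cap\OO_n$, together with the
natural automorphism and cocycle, with no restriction on $n$ or on the dimension. The method
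is to prescribe the relative commutant first and to find the endomorphism afterwards.

Fix an integer $n\geq2$, and let $S_1,\ldots,S_n$ be the generating isometries of the Cuntz
algebra $\OO_n$, \cite{Cun1}. For a multi-index $\mu=(\mu_1,\ldots,\mu_k)$ of length $|\mu|=k$
we write $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ and $P_\mu=S_\mu S_\mu^*$. The elements
$S_\mu S_\nu^*$ are called words. The projections $P_\mu$ generate the diagonal $\D_n$.

The gauge action is given by $\gamma_z(S_i)=zS_i$, $z\in\T$. An element $x$ has degree $d$ if
$\gamma_z(x)=z^dx$ for all $z$. The Fourier coefficients of $x\in\OO_n$ are
$$ x^{[d]}=\int_\T z^{-d}\gamma_z(x)\,dz, $$
and $E(x)=x^{[0]}$ is a faithful conditional expectation onto the fixed point algebra $\F_n$.
This algebra is the closed union of the matrix algebras
$\F_n^{(k)}=\spa\{S_\mu S_\nu^*\mid |\mu|=|\nu|=k\}$. Let $\tau$ be its tracial state, let
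$\omega=\tau\circ E$, and let $\varphi(x)=\sum_iS_ixS_i^*$. Then $\omega\circ\varphi=\omega$, and
\begin{equation}\label{kms}
\omega(xy)=n^{-d}\omega(yx)\quad\text{for $x$ of degree $d$ and all $y\in\OO_n$.}
\end{equation}
For the multi-index $\sigma_m=(2,1,\ldots,1)$ of length $m+1$ we have
\begin{equation}\label{marker}
P_{\sigma_m}\,\varphi^j(P_{\sigma_m})=0,\qquad 1\leq j\leq m.
\end{equation}

Every unital endomorphism of $\OO_n$ has the form $\lambda_u(S_i)=uS_i$ for a unique $u$ in
the unitary group $\U(\OO_n)$, \cite{Cun2}. We put
$u_k=u\varphi(u)\cdots\varphi^{k-1}(u)$; subscripts have this meaning only on the letter $u$.
We also put
$$ B_u=\lambda_u(\F_n)'\cap\OO_n,\qquad \alpha_u=\Ad u\circ\varphi,\qquad
c_z(u)=u\gamma_z(u^*). $$
All $C^*$-subalgebras of $\OO_n$ are assumed to contain $1$. For a $C^*$-algebra $A$ we write
$A^\infty=\ell^\infty(A)/c_0(A)$, and regard $A$ as the subalgebra of constant sequences.

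\medskip
Conti, R{\o}rdam and Szyma\'nski discovered unitaries $u\notin\F_n$ with
$\lambda_u(\F_n)\subseteq\F_n$, \cite{CRS}. They asked whether such a $\lambda_u$ always agrees
on $\F_n$ with some $\lambda_v$, $v\in\U(\F_n)$; see also \cite{CHS}. Let us say that $u_k$
\emph{factorizes} if $u_k\in\U(B_u)\U(\F_n)$. We call the least such $k\geq 1$ the
\emph{period} of $u$, and call the period infinite if there is no such $k$. The question then
asks whether the period is always $1$.

Hayashi, Hong and Szyma\'nski gave a counterexample in $\OO_2$, \cite[Example 3.6]{HHS}.
Building on \cite{H}, and assuming $\dim(B_u\cap\F_n)<\infty$, they also obtained a normal form
for $u$, finiteness of the period, and a criterion for factorization,
\cite[Theorems 2.4, 2.8 and 3.2, Corollary 3.4]{HHS}. To our knowledge these are the strongest
earlier results on the problem.

We show in Theorem \ref{main} that the systems $(B_u,\alpha_u)$ are, up to isomorphism, exactly
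the systems $(B,\Ad g\circ\gamma_\ep)$. Here $B$ is any gauge invariant $C^*$-subalgebra of
$\OO_n$, $g$ is any unitary normalizing $B$ with all $c_z(g)\in B$, and
$$ \ep=\begin{cases}-1&\text{if } n\equiv3\pmod 4,\\ \phantom{-}1&\text{otherwise.}\end{cases} $$
The sign cannot be omitted (Remark \ref{sign}). Theorem \ref{criterion} gives the factorization
criterion with no dimension hypothesis. Examples \ref{finite} and \ref{infinite} show that each
of the periods $2,3,\ldots,\infty$ occurs in every $\OO_n$. Thus the finite period theorem of
\cite{HHS} fails in general, and by Example \ref{projectionless} so does the normal form.
These unitaries come from a Baire category argument and are not explicit. In the positive
direction, Theorem \ref{algebraic} shows that the hypothesis of \cite{HHS} holds automatically
when $u$ is a linear combination of words.

\section{The relative commutants}

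We start from the following known facts. Parts (1) and (2) are
\cite[Proposition 2.3, Lemma 2.4, Proposition 4.7]{CRS}, and part (3) is
\cite[Proposition 2.1]{HHS}.

\begin{prop}\label{facts}
Let $u,v\in\U(\OO_n)$.
\begin{enumerate}
\item $B_u=\bigcap_k\alpha_u^k(\OO_n)$, and $\alpha_u$ restricts to an automorphism of $B_u$.
\item $\lambda_u$ and $\lambda_v$ agree on $\F_n$ if and only if $vu^*\in B_u$.
\item $\lambda_u(\F_n)\subseteq\F_n$ if and only if $c_z(u)\in B_u$ for all $z\in\T$.
\end{enumerate}
\end{prop}

Negative powers of $\alpha_u$ always refer to its restriction to $B_u$. Once $u$ is fixed, we
write $T_\mu=\lambda_u(S_\mu)$, so that $\alpha_u(x)=\sum_iT_ixT_i^*$. Direct calculation gives,
for $x\in\OO_n$ and $|\mu|=k$,
\begin{gather}
T_\mu=u_kS_\mu,\qquad \alpha_u^k=\Ad u_k\circ\varphi^k,\qquad T_\mu x=\alpha_u^k(x)T_\mu,
\label{T}\\
c_z(u_{k+1})=\alpha_u(c_z(u_k))\,c_z(u),\label{rec}\\
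\gamma_z(\alpha_u^k(x))=c_z(u_k)^*\,\alpha_u^k(\gamma_z(x))\,c_z(u_k).\label{cov}
\end{gather}
If $\lambda_u(\F_n)\subseteq\F_n$ then $B_u$ is gauge invariant, and it contains all $c_z(u_k)$
by (\ref{rec}).

Our first goal is to shrink a relative commutant to a prescribed subalgebra. We need a gauge
equivariant form of the bicommutant theorems of Hadwin \cite{Had} and Farah \cite{F}. The
second half of its proof is a version of excision of states, \cite{AAP}.

\begin{lem}\label{bicommutant}
Let $B\subseteq\OO_n$ be a gauge invariant $C^*$-subalgebra, and let $x\in\OO_n$ satisfy
$\delta:=\dist(x,B)>0$. For each compact $K\subseteq B$ and each $\eta>0$ there is a positive
contraction $h\in\F_n$ such that
$$ \|[h,x]\|>\delta/2\qquad\text{and}\qquad\|[h,b]\|<\eta\ \text{ for all } b\in K. $$
\end{lem}
\begin{proof}
We may assume that $K$ is finite. By the Hahn--Banach theorem, some functional of norm one
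vanishes on $B$ and takes the value $\delta$ at $x$. Write it as
$\langle\pi_0(\cdot)\xi,\xi'\rangle$, where $\pi_0$ is a unital representation on a separable
space $\HH_0$ and $\xi,\xi'$ are unit vectors. The projection $Q_0$ onto the closure of
$\pi_0(B)\xi$ commutes with $\pi_0(B)$, and $\|[Q_0,\pi_0(x)]\|\geq\delta$. On
$\HH=L^2(\T,\HH_0)$ put
\begin{gather*}
(\pi(a)\zeta)(z)=\pi_0(\gamma_z(a))\zeta(z),\\
(U_t\zeta)(z)=\zeta(zt),\qquad (Q\zeta)(z)=Q_0\zeta(z).
\end{gather*}
Then $U$ implements $\gamma$, the projection $Q$ commutes with $U$ and $\pi(B)$, and
$\|[Q,\pi(x)]\|\geq\delta$.

Take an approximate unit of the compact operators on $Q\HH$ which is quasicentral for
$\pi(B)$, \cite{A}, and average it over $\Ad U$. Since orbits are norm compact, the result is
again a quasicentral approximate unit. It converges strongly to $Q$. Hence there is a compact
positive contraction $e$ on $\HH$, commuting with $U$, such that
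\begin{equation}\label{compact}
\|[e,\pi(x)]\|>\delta/2\qquad\text{and}\qquad\|[e,\pi(b)]\|<\eta\ \text{ for } b\in K.
\end{equation}

It remains to transfer $e$ to $\F_n$. Identify $\HH_0$ with the constant functions, and choose
an orthonormal basis $(\xi_i)$ of it. Fix $m$. If $l\geq m$ and $q$ is a minimal projection of
$\F_n^{(l)}$, then $\F_n^{(l)}q$ is a Hilbert space with $b^*a=\langle a,b\rangle q$. The
algebra $\F_n^{(m)}$ acts on it with multiplicity $n^{l-m}$. So for large $l$ there is an
isometric $\F_n^{(m)}$-module map
$$ J:\spa\pi_0(\F_n^{(m)})\{\xi_1,\ldots,\xi_m\}\longrightarrow\F_n^{(l)}q. $$
Put $p(m)=q\varphi^l(P_{\sigma_m})$ and $v_i(m)=J(\xi_i)\varphi^l(P_{\sigma_m})$ for $i\leq m$.
For $a=S_\mu S_\nu^*$ with $|\mu|,|\nu|\leq m$ we have
$$ v_i(m)^*\,a\,v_j(m)=\langle\pi(a)\xi_j,\xi_i\rangle\,p(m). $$
Indeed, if $|\mu|=|\nu|$ this holds by the choice of $J$. If $d=|\mu|-|\nu|\neq0$ then both
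sides vanish, the left one by (\ref{marker}) and the identity
$a\varphi^l(P_{\sigma_m})=\varphi^{l+d}(P_{\sigma_m})a$.

Let $p,v_i\in\F_n^\infty$ be the classes of these sequences; $p$ is a non-zero projection. The
subspace $z^d\HH_0$ of $\HH$ is the closed span of the vectors $\pi(a)\xi_i$ with $a$ of degree
$d$. Therefore $\pi(a)\xi_i\mapsto av_i$ extends to a linear map $X:\HH\to\OO_n^\infty p$ with
$$ X(\zeta')^*X(\zeta)=\langle\zeta,\zeta'\rangle p,\qquad X(\pi(a)\zeta)=aX(\zeta). $$
Sending the rank one operator $\langle\,\cdot\,,\zeta'\rangle\zeta$ to $X(\zeta)X(\zeta')^*$, we
obtain an injective $*$-homomorphism $\Theta$ from the compact operators into $\OO_n^\infty$,
which is an $\OO_n$-bimodule map. Since $e$ preserves each $z^d\HH_0$, we have
$\Theta(e)\in\F_n^\infty$. Lift $\Theta(e)$ to positive contractions $h(m)\in\F_n$. Then
$\limsup_m\|[h(m),a]\|=\|[e,\pi(a)]\|$ for all $a\in\OO_n$. By (\ref{compact}), some $h(m)$ has
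the required properties.
\end{proof}

In the next two statements we consider a unitary $u\in\OO_n$ and a $C^*$-subalgebra
$B\subseteq\OO_n$ such that
\begin{equation}\label{assumption}
\alpha_u(B)=B,\qquad\gamma_z(B)=B,\qquad c_z(u)\in B\qquad\text{for all }z\in\T.
\end{equation}
By Proposition \ref{facts}, this implies $B\subseteq B_u$ and $\lambda_u(\F_n)\subseteq\F_n$.
For $x\in\OO_n$ we set
$$ \osc_u(x)=\sup_{|\mu|=|\nu|}\|T_\mu^*xT_\mu-T_\nu^*xT_\nu\|. $$
If $x\in B_u$ then $T_\mu^*xT_\mu=\alpha_u^{-|\mu|}(x)$ by (\ref{T}), and so $\osc_u(x)=0$.

\begin{lem}\label{perturb}
Assume (\ref{assumption}), and let $x\in B_u$ satisfy $\delta:=\dist(x,B)>0$. Then there are
unitaries $w(m)\in\F_n$ such that $\|[w(m),a]\|\to0$ for all $a\in C^*(B,T_1,\ldots,T_n)$, and
$$ \liminf_m\ \osc_u\big(w(m)^*xw(m)\big)\geq\delta/8. $$
\end{lem}
\begin{proof}
Write $\alpha=\alpha_u$, and let $(b_i)$ be a dense sequence in $B$. Fix $m$, and put $l=2m+1$
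and $y=\alpha^{-m-l}(x)$. Then $\dist(y,B)=\delta$. Lemma \ref{bicommutant} gives a positive
contraction $h\in\F_n$ with $\|[h,y]\|>\delta/2$ which commutes up to $1/m$ with all the elements
$$ \alpha^{-j}(b_i),\quad\alpha^{-j}(c_z(u_j)),\qquad i\leq m,\quad 1\leq j\leq2m+l,\quad z\in\T. $$
Put $Q_j=\lambda_u(\varphi^j(P_{\sigma_{2m}}))\in\F_n$. Then $\alpha(Q_j)=Q_{j+1}$, and $Q_j$
commutes with $B$ and with $\alpha^{j+l}(\OO_n)$. By (\ref{marker}), the projections
$Q_0,\ldots,Q_{2m}$ are mutually orthogonal. Define a positive contraction
$$ Z=\sum_{j=0}^{2m}\Big(1-\frac{|j-m|}{m}\Big)\,Q_j\,\alpha^{j+l}(h). $$
The coefficients vanish at $j=0$ and $j=2m$, so $\|\alpha(Z)-Z\|\leq1/m$. Hence
$\|[Z,T_i]\|\leq1/m$ for all $i$. The choice of $h$ gives $\|[Z,b_i]\|\leq1/m$ for $i\leq m$.
Together with (\ref{cov}) it also gives $\|\gamma_z(Z)-Z\|\leq1/m$ for all $z$, whence
$\|E(Z)-Z\|\leq1/m$. Thus the unitaries $w(m)=e^{iE(Z)/2}\in\F_n$ have the first required
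property, and $\|w(m)-e^{iZ/2}\|\leq1/m$.

Now take $\mu=(1,\ldots,1,\sigma_{2m})$ and $\nu=(1,\ldots,1)$, both of length $m+l$. Then
$T_\mu T_\mu^*\leq Q_m$, while $Q_jT_\nu=0$ for $j\leq2m$. So $ZT_\mu=T_\mu h$ and $ZT_\nu=0$.
By Taylor's formula,
\begin{align*}
\osc_u(e^{-iZ/2}xe^{iZ/2})&\geq\|e^{-ih/2}ye^{ih/2}-y\|\\
&\geq\tfrac12\|[h,y]\|-\tfrac18\|[h,[h,y]]\|\geq\tfrac14\|[h,y]\|>\delta/8.
\end{align*}
This gives the second property.
\end{proof}

\begin{prop}\label{shrink}
Assume (\ref{assumption}). Then there exist $u'\in\U(\OO_n)$ with
$\lambda_{u'}(\F_n)\subseteq\F_n$ and a gauge equivariant, $\omega$-preserving isomorphism
$\theta$ of $B$ onto $B_{u'}$ such that $\alpha_{u'}\circ\theta=\theta\circ\alpha_u$ and
$\theta(c_z(u))=c_z(u')$ for all $z\in\T$.
\end{prop}
\begin{proof}
The algebra $A=C^*(B,T_1,\ldots,T_n)$ is gauge invariant, because
$\gamma_z(T_i)=zc_z(u)^*T_i$. Let $\mathcal X$ be the point-norm closure of
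$\{\Ad w|_A\mid w\in\U(\F_n)\}$. It is a completely metrizable space, and its elements are
unital, gauge equivariant, $\omega$-preserving embeddings $A\to\OO_n$. For
$\theta\in\mathcal X$ put $u^\theta=\sum_i\theta(T_i)S_i^*$, a unitary with
$u^\theta S_i=\theta(T_i)$. Since $c_z(u)=z\sum_iT_i\gamma_z(T_i)^*$, we have
$$ \alpha_{u^\theta}\circ\theta=\theta\circ\alpha_u,\qquad c_z(u^\theta)=\theta(c_z(u)). $$
Hence $u^\theta$ and $\theta(B)$ satisfy (\ref{assumption}). It suffices to find $\theta$ with
$B_{u^\theta}\subseteq\theta(B)$.

For $x\in\OO_n$, the function $f_x(\theta)=\osc_{u^\theta}(x)$ is bounded and is a supremum of
continuous functions on $\mathcal X$. By Baire's theorem, its points of continuity form a dense
$G_\delta$. Since $|f_x-f_y|\leq2\|x-y\|$ and $\OO_n$ is separable, there is a $\theta$ at which
all the functions $f_x$ are continuous.

Suppose that $x\in B_{u^\theta}\setminus\theta(B)$. Then $f_x(\theta)=0$. Apply Lemma
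\ref{perturb} to $u^\theta$, $\theta(B)$ and $x$. We get $\Ad w(m)\circ\theta\to\theta$ in
$\mathcal X$, whereas
$$ f_x(\Ad w(m)\circ\theta)=\osc_{u^\theta}\big(w(m)^*xw(m)\big) $$
does not tend to $0$. This contradicts continuity of $f_x$ at $\theta$.
\end{proof}

The other ingredient is a pair of gauge equivariant copies of $\OO_n$ in $\OO_n$ which commute
up to the sign $\ep$. For $n=2$ such a pair appears in \cite[Section 3]{CRS}. We give an
independent proof for all $n$ in Section 4.

\begin{prop}\label{copies}
There exist $v,w\in\U(\F_n)$ such that the isometries $V_i=vS_i$ and $R_j=wS_j$ satisfy
$R_jV_i=\ep V_iR_j$ for all $i,j$.
\end{prop}

We fix such a pair and put $\rho=\lambda_w$. This endomorphism is gauge equivariant, and it
preserves $\omega$ by uniqueness of $\tau$. Checking on generators, we get
\begin{equation}\label{rho}
\alpha_v\circ\rho=\rho\circ\gamma_\ep,\qquad\text{and hence}\qquad
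V_i\,\rho(x)=\rho(\gamma_\ep(x))\,V_i.
\end{equation}

Call $(B,g)$ an \emph{admissible pair} if $B$ is a gauge invariant $C^*$-subalgebra of $\OO_n$
and $g\in\U(\OO_n)$ satisfies $gBg^*=B$ and $c_z(g)\in B$ for all $z\in\T$. A unitary $u$
\emph{realizes} this pair if $\lambda_u(\F_n)\subseteq\F_n$ and there is a gauge equivariant,
$\omega$-preserving isomorphism $\theta$ of $B$ onto $\lambda_u(\F_n)'\cap\OO_n$ such that
$$ \alpha_u\circ\theta=\theta\circ\Ad g\circ\gamma_\ep\qquad\text{and}\qquad
\theta(c_z(g))=c_z(u),\quad z\in\T. $$
We can now prove our main result.

\begin{thm}\label{main}
Let $n\geq2$.
\begin{enumerate}
\item Every admissible pair is realized by some $u\in\U(\OO_n)$.
\item Every $u\in\U(\OO_n)$ with $\lambda_u(\F_n)\subseteq\F_n$ realizes some admissible pair.
\item If $u$ realizes $(B,g)$ and $k\geq 1$, then $u_k$ factorizes if and only if
$g^k\in\U(B)\U(\F_n)$.
\end{enumerate}
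\end{thm}
\begin{proof}
Ad (1). Put $u=\rho(g)v$. Then $c_z(u)=\rho(c_z(g))$, and
$\alpha_u\circ\rho=\rho\circ\Ad g\circ\gamma_\ep$ by (\ref{rho}). So $u$ and $\rho(B)$ satisfy
(\ref{assumption}). The unitary $u'$ from Proposition \ref{shrink} realizes $(B,g)$.

Ad (2). Put $B=\rho(B_u)$ and $g=\rho(u)wv^*$. Then $c_z(g)=\rho(c_z(u))\in B$. Using
(\ref{rho}) and $\alpha_w\circ\rho=\rho\circ\varphi$, we get
$$ \Ad g\circ\gamma_\ep\circ\rho=\Ad g\circ\alpha_v\circ\rho
=\Ad\rho(u)\circ\alpha_w\circ\rho=\rho\circ\alpha_u. $$
Thus $(B,g)$ is admissible, and $u$ realizes it with $\theta=\rho^{-1}|_B$.

Ad (3). Put $g(k)=g\gamma_\ep(g)\cdots\gamma_\ep^{k-1}(g)$. Since $\gamma_\ep(g)=c_\ep(g)^*g$
and $g$ normalizes $B$, we have $g(k)\in\U(B)g^k$. Moreover,
$$ c_z(g(k+1))=(\Ad g\circ\gamma_\ep)\big(c_z(g(k))\big)\,c_z(g), $$
so $\theta(c_z(g(k)))=c_z(u_k)$ by (\ref{rec}). For unitaries $x,y$ we have $y^*x\in\F_n$ if and
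only if $c_z(x)=c_z(y)$ for all $z$. As $\theta(c_z(y))=c_z(\theta(y))$ for $y\in\U(B)$, it
follows that $y^*g(k)\in\F_n$ if and only if $\theta(y)^*u_k\in\F_n$.
\end{proof}

Taking $g=1$, we obtain the list of all relative commutants.

\begin{cor}
Up to gauge equivariant isomorphism, the algebras $\lambda_u(\F_n)'\cap\OO_n$ with
$\lambda_u(\F_n)\subseteq\F_n$ are exactly the gauge invariant $C^*$-subalgebras of $\OO_n$.
Each of them occurs with $u\in\F_n$.
\end{cor}

\section{The criterion and examples}

We first extend \cite[Theorem 3.2, Corollaries 3.3 and 3.4]{HHS} to arbitrary relative
commutants.

\begin{thm}\label{criterion}
Let $u\in\U(\OO_n)$ satisfy $\lambda_u(\F_n)\subseteq\F_n$, and let $k\geq1$. Then $u_k$
factorizes if and only if there is a unitary $y\in B_u$ such that
$$ \omega\circ\Ad y\circ\alpha_u^k=\omega\quad\text{on }B_u. $$
Furthermore, the following conditions are equivalent:
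\begin{enumerate}
\item $u_k\in\F_n$;
\item $\omega\circ\alpha_u^k=\omega$ on $B_u$;
\item $\alpha_u^k$ restricts to a $\tau$-preserving automorphism of $B_u\cap\F_n$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $y\in\U(B_u)$, $U=yu_k$ and $\beta=\Ad U\circ\varphi^k=\Ad y\circ\alpha_u^k$. Then $\beta$
restricts to an automorphism of $B_u$, and $c_z(U)\in B_u$. If $U\in\F_n$ then $\beta$ preserves
$\omega$. Conversely, suppose only that
\begin{equation}\label{test}
\omega\big(\beta^{-1}(c_z(U))\big)=\omega(c_z(U)),\qquad z\in\T.
\end{equation}
Since $\varphi^k(\beta^{-1}(x))=U^*xU$ for $x\in B_u$, this says that
$\omega(\gamma_z(U^*)U)=\omega(U\gamma_z(U^*))$. Multiplying by $z^d$ and integrating, we get
$\tau(t^*t)=\tau(tt^*)$ for $t=U^{[d]}$. By (\ref{kms}), $t=0$ unless $d=0$. Hence $U\in\F_n$.
This proves the first assertion and, with $y=1$, the equivalence of (1) and (2).

Condition (1) implies (3) by (\ref{cov}). Assume (3). By (\ref{cov}), $c_z(u_k)$ commutes with
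$B_u\cap\F_n$, and hence so does each of its Fourier coefficients $b$. As $b^*b$ and $bb^*$ lie
in $B_u\cap\F_n$, we get $(b^*b)^2=b^*b\,bb^*=(bb^*)^2$. Thus $b^*b=bb^*$, and by (\ref{kms})
$b=0$ unless its degree is $0$. So $c_z(u_k)\in B_u\cap\F_n$, and (3) gives (\ref{test}) with
$y=1$.
\end{proof}

If $B_u\cap\F_n$ is finite dimensional then so is $B_u$, by a theorem of Hayashi \cite{H}. Some
power of $\alpha_u$ is then inner on $B_u$, and Theorem \ref{criterion} recovers finiteness of
the period, \cite[Theorem 2.8]{HHS}. For $u\in\F_n^{(k)}$, finite dimensionality follows from
finiteness of the index, \cite{CP}. We now establish it for all linear combinations of words.

\begin{thm}\label{algebraic}
Let $u\in\U(\OO_n)$ be a finite linear combination of words, with
$\lambda_u(\F_n)\subseteq\F_n$. Then $B_u$ is finite dimensional. In particular, $u$ has finite
period.
\end{thm}
\begin{proof}
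Write $\alpha=\alpha_u$ and $\W(a,b)=\spa\{S_\mu S_\nu^*\mid|\mu|=a,\ |\nu|=b\}$.

\smallskip\noindent
\emph{Step 1: the degrees occurring in $u_k$ are bounded below.}
Choose $M\geq1$ so that all $T_i$ lie in $\sum_a\W(a,M)$. Then $T_i^{[d]}=0$ for $d<-M$, and
otherwise $T_i^{[d]}\W(a,0)\subseteq\W(a+d,0)$ for $a\geq M$. Since
$\gamma_z(T_i)=zc_z(u)^*T_i$, we have $T_i^{[d]}=b_dT_i$ with $b_d\in B_u$ independent of $i$.
Hence, for given $d_1,\ldots,d_k$, there is a $b\in B_u$ such that
$$ X_\mu:=T_{\mu_1}^{[d_k]}\cdots T_{\mu_k}^{[d_1]}=T_\mu b\qquad\text{whenever }|\mu|=k. $$
Suppose $b\neq0$. Put $s_0=0$, $s_j=d_1+\cdots+d_j$ and $a=M-\min_js_j$. Choose $\nu$ of length
$a$ with $bS_\nu\neq0$. The $n^k$ elements $X_\mu S_\nu=T_\mu bS_\nu$ are linearly independent.
They lie in $\W(a+s_k,0)$, which has dimension $n^{a+s_k}$. Therefore
\begin{equation}\label{count}
k\leq M+s_k-\min_{j\leq k}s_j.
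\end{equation}
Let the minimum be attained at $j_0$. The product of the last $j_0$ factors of $X_\mu$ is
non-zero, so (\ref{count}) applies to it and gives $j_0\leq M$. Thus $\min_js_j\geq-M^2$. With
$K=M+M^2$ we get $s_k\geq k-K$ and
$$ X_\mu=\sum_{|\nu|=K}X_\mu S_\nu S_\nu^*\in\W(K+s_k,K). $$
Summing over all $d_1,\ldots,d_k$ with $s_k=k+d$, we conclude that $u_k^{[d]}=0$ for $d<-K$, and
\begin{equation}\label{shape}
u_k^{[d]}S_\mu\in\W(K+k+d,K)\qquad\text{for }d\geq-K,\ |\mu|=k.
\end{equation}

\smallskip\noindent
\emph{Step 2: comparison of states.}
Let $\|x\|_\omega=\omega(x^*x)^{1/2}$. If $t$ is a contraction of degree $d$, then
$$ \|xt^*\|_\omega^2=n^{-d}\tau(E(x^*x)t^*t)\leq n^{-d}\|x\|_\omega^2. $$
Since $\|\alpha^k(x)\|_\omega=\|\varphi^k(x)u_k^*\|_\omega$, Step 1 gives
$\omega\circ\alpha^k\leq C\omega$ for all $k\geq0$, where $C=(\sum_{d\geq-K}n^{-d/2})^2$.

Now work on $B_u$. Let $\psi$ be a weak$^*$ cluster point of the states
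$\frac1N\sum_{k=0}^{N-1}\omega\circ\alpha^{-k}$. Then $\psi$ is $\alpha$-invariant and
$\omega\leq C\psi$. So $\omega$ extends to a bounded functional on the GNS space of $\psi$, on
which $\alpha$ acts unitarily. By the mean ergodic theorem, the averages of the positive and of
the negative powers of this unitary have the same strong limit. Hence
$\psi=\lim\frac1N\sum_{k=0}^{N-1}\omega\circ\alpha^{k}\leq C\omega$. Consequently,
$$ \omega\circ\alpha^{-k}\leq C\psi\leq C^2\omega\quad\text{on }B_u,\qquad k\geq0. $$

\smallskip\noindent
\emph{Step 3: decay of the Fourier coefficients.}
Let $t=u_k^{[d]}$ and $e=tt^*$. Since $t\in B_uu_k$, we have $e\in B_u\cap\F_n$. For each
integer $r\geq0$, (\ref{kms}), Bessel's inequality and Step 2 give
$$ n^d\tau(e^{r+1})=\tau(t^*e^rt)\leq\omega(u_k^*e^ru_k)=\omega(\alpha^{-k}(e^r))
\leq C^2\tau(e^r). $$
As $\tau$ is faithful, $\|e\|=\lim_r\tau(e^r)^{1/r}$. Thus $\|u_k^{[d]}\|\leq Cn^{-d/2}$ for all
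$k$ and $d$.

\smallskip\noindent
\emph{Step 4: compactness.}
By Step 3 there is an $L\geq0$ such that $Z_k=\sum_{d=-K}^Lu_k^{[d]}S_1^k$ satisfies
$\|Z_k-T_1^k\|<1/20$ for all $k$. By (\ref{shape}), $Z_k^*\F_n^{(k)}Z_k$ is contained in the
finite dimensional space $\mathcal V=\sum_{a,b\leq2K+L}\W(a,b)$, which does not depend on $k$.
If $x\in B_u\cap\F_n$ is a contraction, then $\alpha^{-k}(x)=(T_1^k)^*xT_1^k$, and hence
$\dist(\alpha^{-k}(x),\mathcal V)<1/5$ for all large $k$.

If $B_u\cap\F_n$ were infinite dimensional, it would contain infinitely many contractions at
mutual distance at least $1/2$. The ball of radius $2$ in $\mathcal V$ would then contain
arbitrarily many points at mutual distance at least $1/10$, which is impossible. So
$B_u\cap\F_n$ is finite dimensional, and so is $B_u$ by \cite{H}.
\end{proof}

We turn to examples. In each of them $n\geq2$ is arbitrary, and $u$ denotes a unitary realizing
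the given pair $(B,g)$. If $B\subseteq\F_n$, then Theorem \ref{main}(3) says that $u_k$
factorizes exactly when $g^k\in\F_n$.

\begin{ex}\label{finite}
Let $r\geq2$. Put $X_j=S_2^{j-1}S_1$ for $1\leq j\leq r$, $X_{r+1}=X_1$, and
$q=1-\sum_{j=1}^rX_jX_j^*$. Take
$$ B=\spa\{q,X_1X_1^*,\ldots,X_rX_r^*\},\qquad g=q+\sum_{j=1}^rX_{j+1}X_j^*. $$
This pair is admissible. The $X_j$ have distinct degrees, so $g^k\in\F_n$ if and only if $r$
divides $k$. Thus $B_u\cong\C^{r+1}$ and $u$ has period $r$. In particular, $\lambda_u$ agrees
on $\F_n$ with no endomorphism given by a unitary in $\F_n$. For $n=r=2$ we recover the relative
commutant and its automorphism from \cite[Example 3.6]{HHS}.
\hfill$\Box$
\end{ex}

\begin{ex}\label{infinite}
Take $B=\D_n$. Let $g$ be the unitary which, by left multiplication, carries the isometries
$$ S_1,\ S_2S_1,\ldots,S_2S_n,\ S_3,\ldots,S_n $$
in this order to $S_1S_1,\ldots,S_1S_n,\ S_2,\ldots,S_n$. It is a sum of words, so $(B,g)$ is
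admissible. Since $g^kS_1=S_1^{k+1}$, no positive power of $g$ lies in $\F_n$. Thus
$B_u\cong\D_n$ and no $u_k$ factorizes. So the dimension hypothesis cannot be dropped from
\cite[Theorem 2.8]{HHS}.
\hfill$\Box$
\end{ex}

\begin{ex}\label{projectionless}
By (\ref{rho}), $\lambda_v(\F_n)$ commutes with $\rho(\OO_n)$. So these algebras generate a copy
of the simple algebra $\F_n\otimes\OO_n$. Hence $\OO_n$ contains a unital copy of
$C([0,1],\OO_n)$ on which $\gamma$ acts pointwise. As $\U(\OO_n)$ is connected, \cite{Cun3},
there is a unitary $g\in C([0,1],\OO_n)$ such that $g(0)$ is the unitary of Example
\ref{infinite} and $g(1)=1$. Put
$$ B=\{f\in C([0,1],\OO_n)\mid f(0)\in\D_n,\ f(1)\in\C1\}. $$
The pair is admissible, and evaluation at $0$ shows that $u$ has infinite period. The algebra
$B_u\cong B$ has no projections other than $0$ and $1$.

The normal form of \cite[Theorem 2.4]{HHS} reads $u=yU$, where $y\in\U(B_u)$ and
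$z\mapsto\gamma_z(U)U^*$ is a unitary group in $B_u\cap\F_n$. The Fourier coefficients of such a
group are projections, so in our case the group would be $z\mapsto z^d1$. Then $d=0$ by
(\ref{kms}), and $u$ would factorize. Hence $u$ has no such normal form.
\hfill$\Box$
\end{ex}

\begin{ex}\label{simple}
If $B_u$ is a full matrix algebra then $u$ factorizes, \cite[Corollary 2.9]{HHS}. We show that
this fails for UHF-algebras. Let $X_1,\ldots,X_{n^2}$ list the isometries $R_iR_j$, and let
$Y_1,\ldots,Y_{n^2}$ list
$$ V_1^{n+1}\qquad\text{and}\qquad V_1^jV_i,\quad 0\leq j\leq n,\ \ 2\leq i\leq n. $$
By (\ref{rho}), the two families generate commuting unital copies of $\OO_{n^2}$. Their cores
generate $B=\bigotimes_{j\in\Zb}M_{n^2}(\C)\cong\F_n$, where the sites $0,-1,\ldots$ come from
the $X_i$ and the sites $1,2,\ldots$ from the $Y_i$. The unitary $g=\sum_iY_iX_i^*$ implements
the shift $j\mapsto j+1$ of $B$. Let $G_l(z)$ be the product of the copies of
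$\sum_iz^{\deg Y_i}Y_iY_i^*$ at the sites $1,\ldots,l$. Then
$$ c_z(g^k)=z^{2k}G_k(z)^*, $$
so $(B,g)$ is admissible. Also $\gamma_z=\Ad G_l(z)$ on the algebra $B(l)$ of the sites
$-l,\ldots,l$.

Suppose that $c_z(g^k)=c_z(y)$ for all $z$, with $k\geq1$ and $y\in\U(B)$. Choose $l\geq k$ and
$y'\in\U(B(l))$ with $\|y-y'\|<1/2$. The representations $z^{2k}G_k(z)^*G_l(z)$ and
$y'G_l(z)y'^*$ of $\T$ are at uniform distance less than $1$, and hence equivalent. But the
difference between the largest and the smallest weight is $(l-k)n$ for the first and $ln$ for
the second. This contradiction shows that $u$ has infinite period, while $B_u\cong\F_n$.
\hfill$\Box$
\end{ex}

\section{The commuting copies of $\OO_n$}

It remains to prove Proposition \ref{copies}. We construct approximate solutions, show that they
are approximately unique, and pass to a limit as in \cite[Section 3]{CRS}. Uniqueness requires
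the vanishing of a winding number, which we treat following the work of Katsura and Matui on
$\Zb^2$-actions, \cite{KM}. We use three known results.

\smallskip\noindent
(R) \emph{For $N=n^r$ and $\eta>0$ there are an integer $K$ and projections
$e_0,\ldots,e_{N-1}\in\F_n^{(K)}$ with sum $1$ such that
$\sum_j\|\varphi(e_j)-e_{j+1}\|<\eta$, where $e_N=e_0$.}

This is a form of Kishimoto's Rohlin property. Indeed, the two-sided shift $\sigma$ of
$\bigotimes_\Zb M_n(\C)$ has the Rohlin property, \cite{K2}, and so does its tensor product with
the cyclic shift of $M_N(\C)$. Two such automorphisms of a UHF-algebra are conjugate after
perturbing one of them by a unitary arbitrarily close to $1$; see \cite{K1} or
\cite[Theorem 2.2]{KM}. This gives the projections for $\sigma$. We approximate them in a
finite tensor product and translate them to the positive sites.

\smallskip\noindent
(D) \emph{There is a homomorphism $\Delta:\U(\F_n)\to\R/\Zb[1/n]$ with
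$\Delta(e^{2\pi ih})=\tau(h)$ for $h=h^*$. For unitaries with $\|a-1\|<1$, the number
$\kappa(a)=\frac1{2\pi i}\tau(\log a)$ satisfies $\kappa(a_1\cdots a_r)=\sum_j\kappa(a_j)$
whenever $\sum_j\|a_j-1\|<1$.}

This is the determinant of de la Harpe and Skandalis, \cite{dlHS}. By uniqueness of $\tau$, both
$\Delta$ and $\kappa$ are invariant under unital endomorphisms of $\F_n$.

\smallskip\noindent
(L) \emph{There is a constant $L_0$ with the following property. Let $\ell:[0,1]\to\U(\F_n)$ be
smooth and $9$-Lipschitz, with $\ell(0)=\ell(1)=1$ and $\int_0^1\tau(\ell^*\ell')\,dt=0$. Then
there is an $L_0$-Lipschitz map $G:[0,1]^2\to\U(\F_n)$ with $G(0,t)=\ell(t)$ and with $G=1$ on
the other three sides of the square.}

This is \cite[Proposition 4.6]{KM}, since the integral, divided by $2\pi i$, is the class of
$\ell$ in $K_0(\F_n)=\Zb[1/n]$.

\smallskip
The first lemma is a version of an argument of R{\o}rdam, \cite{R}.

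\begin{lem}\label{stability}
Let $\psi$ be a unital endomorphism of a unital $C^*$-algebra $A$. Let $\iota:\F_n\to A$ be a
unital homomorphism such that $\psi\circ\iota=\iota\circ\varphi$ and $\psi(A)$ commutes with
$\iota(\F_n^{(1)})$. Let $a\in\U(A)$, and suppose that each $a^{(k)}=a\psi(a)\cdots\psi^{k-1}(a)$
is joined to $1$ in $\U(A)$ by a path of length at most $L$, with $L$ independent of $k$. Then
$$ \inf_{y\in\U(A)}\|a\psi(y)-y\|=0. $$
\end{lem}
\begin{proof}
Take $N,\eta,K,e_j$ as in (R). Choose unitaries $x_0=1,x_1,\ldots,x_N=(a^{(N)})^*$ with
$\|x_{j+1}-x_j\|\leq L/N$. Put $b=\psi^{K+N}(a)$ and $y_j=b^{(j)}\psi^{K+j}(x_j)$, where
$b^{(0)}=1$. Then $y_0=y_N=1$ and $\|b\psi(y_j)-y_{j+1}\|\leq L/N$. All $y_j$ lie in
$\psi^K(A)$, which commutes with $\iota(\F_n^{(K)})$. Hence
$y'=\sum_{j=0}^{N-1}y_j\iota(e_j)$ is a unitary with $\|b\psi(y')-y'\|\leq L/N+\eta$. Since
$a\psi(a^{(K+N)})=a^{(K+N)}b$, the unitary $y=a^{(K+N)}y'$ satisfies
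$\|a\psi(y)-y\|\leq L/N+\eta$.
\end{proof}

Let $F=\sum_{i,j}S_jS_iS_j^*S_i^*\in\F_n^{(2)}$ be the flip. It is a self-adjoint unitary, and
its spectral projection for $-1$ has trace $(n-1)/(2n)$. Thus
\begin{equation}\label{flip}
\Delta(F)=\frac{n-1}{4n},\qquad\Delta(-F)=\frac{n+1}{4n},\qquad\text{and so}\quad\Delta(\ep F)=0.
\end{equation}
For $v\in\U(\F_n)$ put $D(v)=\ep\varphi(v)Fv^*$. Then
\begin{equation}\label{defect}
S_j(vS_i)=\ep D(v)\,(vS_i)S_j,\qquad\varphi\circ\alpha_v=\Ad D(v)\circ\alpha_v\circ\varphi,
\end{equation}
the latter because $F$ commutes with $\varphi^2(\OO_n)$. For $0<\delta<1$, we call $v$
\emph{$\delta$-good} if $\|D(v)-1\|<\delta$ and $\kappa(D(v))=0$.

\begin{lem}\label{existence}
There exist $\delta$-good unitaries for every $0<\delta<1$.
\end{lem}
\begin{proof}
Apply Lemma \ref{stability} to $A=\F_n$, $\psi=\varphi$ and $a=\ep F$, with $L=\pi$. Taking
$v=y^*$, we make $\|D(v)-1\|$ as small as we wish. The number $t=\kappa(D(v))$ is then small,
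and $t\in\Zb[1/n]$ by (\ref{flip}). Choose $N=n^r$ with $Nt\in\Zb$. By (R), there are
projections $e_0,\ldots,e_{N-1}$ with sum $1$ and a unitary $s\in\F_n$, as close to $1$ as we
wish, such that $\varphi(e_j)=se_{j+1}s^*$. Put $\zeta=e^{2\pi it}$ and $p=\sum_j\zeta^je_j$.
Then $\varphi(p)=\bar\zeta sps^*$, and so
$$ D(pv)=\varphi(p)D(v)p^*=\bar\zeta\cdot s\cdot ps^*p^*\cdot pD(v)p^*. $$
All four factors are close to $1$, and $\kappa(D(pv))=-t+\kappa(s)-\kappa(s)+t=0$.
\end{proof}

\begin{lem}\label{homotopy}
For each $\eta>0$ there is a $\delta>0$ with the following property. If $p\in\U(\F_n)$,
$\|\varphi(p)-p\|<\delta$ and $\kappa(p^*\varphi(p))=0$, then there is an $(L_0+5)$-Lipschitz
path $q:[0,1]\to\U(\F_n)$ from $1$ to $p$ with $\|\varphi(q(t))-q(t)\|<\eta$ for all $t$.
\end{lem}
\begin{proof}
Choose $N=n^r$ with $L_0/N<\eta/4$, and then $K$ and $e_j$ as in (R) for $\eta/4$. The number
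$\delta$ will be small in terms of $\eta$, $N$ and $K$. Since
$p^*\varphi^N(p)=\prod_{j=0}^{N-1}\varphi^j(p^*\varphi(p))$, (D) gives $p^*\varphi^N(p)=e^{ih}$
with $h=h^*$, $\|h\|\leq2N\delta\leq1$ and $\tau(h)=0$.

As $\F_n$ is an AF-algebra, there is a smooth $4$-Lipschitz path of unitaries $p(t)$ from $1$ to
$p$. Since $\tau\circ\varphi=\tau$ and $\tau(h)=0$, the loop
$$ \ell(t)=p(t)^*\varphi^N(p(t))e^{-ith} $$
satisfies the hypotheses of (L). With $G$ as in (L), put $H_j(t)=p(t)G(j/N,t)$ for
$0\leq j\leq N$. These are $(L_0+4)$-Lipschitz paths from $1$ to $p$, and
$$ \|H_{j+1}(t)-H_j(t)\|\leq L_0/N,\qquad\|\varphi^N(H_N(t))-H_0(t)\|\leq\|h\|. $$
The $e_j$ commute with $\varphi^K(\F_n)$, so
$$ \tilde q(t)=\sum_{j=0}^{N-1}\varphi^{K+j}(H_j(t))\,e_j $$
is an $(L_0+4)$-Lipschitz path of unitaries starting at $1$. It satisfies
$$ \|\varphi(\tilde q(t))-\tilde q(t)\|\leq\eta/4+L_0/N+\|h\|,\qquad
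\|\tilde q(1)-p\|\leq(K+N)\delta. $$
For small $\delta$, the path $q(t)=\tilde q(t)\exp\big(t\log(\tilde q(1)^*p)\big)$ is as required.
\end{proof}

\begin{lem}\label{uniqueness}
For each $\eta>0$ there is a $\delta>0$ such that for any two $\delta$-good unitaries $v,v'$
there is a $y\in\U(\F_n)$ with
$$ \|\varphi(y)-y\|<\eta\qquad\text{and}\qquad\|v'-yv\varphi(y^*)\|<\eta. $$
\end{lem}
\begin{proof}
Suppose not. Then for some $\eta$ there are $1/m$-good unitaries $v(m),v'(m)$, $m\geq2$,
admitting no such $y$. Let $v,v'\in\F_n^\infty$ be their classes. Put
\begin{gather*}
A=\{x\in\F_n^\infty\mid\varphi(x)=x\},\qquad\psi=\Ad v\circ\varphi,\\
\iota(x)=(\lambda_{v(m)}(x))_m\quad(x\in\F_n),\qquad a=v'v^*.
\end{gather*}
By (\ref{defect}), $\psi$ commutes with $\varphi$ and $\varphi(vS_i)=\ep vS_i$. Hence
$\psi(A)\subseteq A$ and $\iota(\F_n)\subseteq A$. Clearly $\psi\circ\iota=\iota\circ\varphi$,
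and $\psi(A)$ commutes with $\iota(\F_n^{(1)})$.

Let $\mathcal G$ be the set of those elements of $A$ which are represented by unitaries $p(m)$
with $\kappa(p(m)^*\varphi(p(m)))=0$ for all large $m$. The following identities hold in each
coordinate:
\begin{align*}
a^*\varphi(a)&=a^*D(v')a\cdot D(v)^*,\\
\psi(p)^*\varphi(\psi(p))&=\psi(p)^*D(v)\psi(p)\cdot\psi(p^*\varphi(p))\cdot D(v)^*,\\
(pq)^*\varphi(pq)&=q^*(p^*\varphi(p))q\cdot q^*\varphi(q).
\end{align*}
By (D), they show that $\mathcal G$ contains $a$ and is closed under $\psi$ and under products.
Thus all $a^{(k)}$ lie in $\mathcal G$. By Lemma \ref{homotopy}, applied in each coordinate with
tolerances tending to $0$, every element of $\mathcal G$ is joined to $1$ by an
$(L_0+5)$-Lipschitz path in $\U(A)$.

Now Lemma \ref{stability} gives $y\in\U(A)$ with
$\|v'-yv\varphi(y^*)\|=\|a\psi(y)-y\|<\eta$. Lifting $y$ to a sequence of unitaries in $\F_n$,
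we get a contradiction for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{copies}]
Choose $\delta_m$ decreasing to $0$ so that Lemma \ref{uniqueness} holds with $\eta=2^{-m}$ and
$\delta=\delta_m$. By Lemma \ref{existence}, there are $\delta_m$-good unitaries $v(m)$. Take
$y(m)\in\U(\F_n)$ with
$$ \|\varphi(y(m))-y(m)\|<2^{-m},\qquad\|v(m)-y(m)v(m+1)\varphi(y(m)^*)\|<2^{-m}. $$
Put $Y(m)=y(1)\cdots y(m-1)$. The sequences $Y(m)\varphi(Y(m)^*)$ and
$Y(m)v(m)\varphi(Y(m)^*)$ are Cauchy. Their limits $w,v\in\U(\F_n)$ satisfy
$$ wS_j=\lim_mY(m)S_jY(m)^*,\qquad vS_i=\lim_mY(m)v(m)S_iY(m)^*. $$
Since $D(v(m))\to1$, the required relations follow from (\ref{defect}).
\end{proof}

\begin{remark}\label{sign}
For $n\equiv3\pmod4$, Theorem \ref{main}(1) becomes false if $\ep$ is replaced by $1$. Indeed,
suppose that $u$ realizes $(\OO_n,1)$ in this modified sense. Then $c_z(u)=1$, so $u\in\F_n$.
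Equivariance gives $\theta=\lambda_w$ with $w\in\U(\F_n)$. Since $\varphi(S_j)=FS_j$, the
identity $\alpha_u\circ\theta=\theta$ reads $u\varphi(w)F\varphi(u^*)=w$. Hence $\Delta(F)=0$.
This contradicts (\ref{flip}), because $(n-1)/(4n)\notin\Zb[1/n]$.
\hfill$\Box$
\end{remark}

\end{document}
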